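\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\bto}{\rightsquigarrow_{*}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Topological Inference Without Regularity Assumptions:\\
Limit Laws and the Bootstrap for the Distance to a Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a probability measure on $\R^d$. Its distance-to-a-measure (DTM) with mass parameter $m$ is a robust substitute for the distance to the support. \citet{CFLMRW} obtained a Gaussian functional limit for the empirical DTM, and justified the bootstrap, when $P$ has compact support and regular distance quantiles. We find the functional limit for every $P$. It is Gaussian, and the ordinary bootstrap is consistent, if and only if no two concentric balls both have mass $m$. A smaller resample size gives confidence bands for every $P$. We then study the bottleneck distance between the estimated and true persistence diagrams. For almost every continuous reweighting of any given $P$, it has a limit law which the bottleneck bootstrap estimates consistently. No Morse condition is needed. Two examples show that ``almost every'' cannot be improved to ``every'' in either assertion.

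\medskip
\noindent\emph{Keywords:} distance to a measure, persistent homology, bootstrap.
\end{abstract}

\section{Introduction}

Consider a sample of size $n$ from an equal mixture of the uniform distributions on $[0,1]$ and $[3,4]$. At a point $x$ of the first cluster, average the squared distances to the nearest $n/2$ observations. If the first cluster happens to be short of points, the average has to borrow distant ones from the second. A surplus brings no matching gain. The error is therefore biased and not Gaussian, even in the limit.

This average is the squared empirical \emph{distance-to-a-measure} (DTM) of \citet{CCM}, with mass parameter $m=1/2$. Persistence diagrams of the DTM are a standard way to describe the shape of noisy data. Write $\delta$ for the DTM and $\hat\delta$ for its estimate. The basic distribution theory is due to \citet{CFLMRW}. Their Functional Limit theorem says that $\sqrt n(\hat\delta^2-\delta^2)$ converges to a Gaussian process on a compact domain. It assumes that $P$ has compact support and that the quantile functions of $\|X-x\|^2$ share a modulus of continuity; they note that a local modulus could be used instead. Their bootstrap theorem assumes in addition differentiability and a uniform growth condition at the $m$th quantile. They also introduce the \emph{bottleneck bootstrap}, which resamples the diagram itself, and justify it for kernel density estimators under a Morse condition. Its validity for the DTM is left unproved.

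Later, \citet{CMM} bounded the deviations of the empirical DTM in terms of moduli of continuity of the same quantile functions. We know of no functional limit theorem for general $P$, and of no justification of the bottleneck bootstrap for the DTM.

Say that $P$ has a \emph{gap} at $x$ if two balls centered at $x$, of different radii, both have mass exactly $m$. Our results are the following.
\begin{enumerate}
\item For every $P$ and $m$, the process $\sqrt n(\hat\delta^2-\delta^2)$ has an explicit functional limit. The limit is Gaussian exactly when there is no gap (Theorem~\ref{thm:limit}).
\item The ordinary bootstrap of this process is consistent exactly when there is no gap. With a smaller resample size it is always consistent (Theorem~\ref{thm:boot}).
\item For every $P$, the error of the diagram is bounded to first order by the error on the critical set of the DTM. This gives confidence sets that are asymptotically exact in the Morse case, even with tied critical values (Theorem~\ref{thm:diagram}).
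\item The bottleneck bootstrap is consistent for almost every continuous reweighting of an arbitrary distribution (Theorem~\ref{thm:ae}).
\item The ordinary bootstrap gives an asymptotically exact band for all $x\in\R^d$ and all $m\in(0,1)$ at once, under a moment condition that is necessary for a band of that form (Theorem~\ref{thm:all}).
\item The asymptotic coverage of the bottleneck bootstrap can be arbitrarily close to zero (Theorem~\ref{thm:under}). The rescaled bottleneck distance can fail to have a limit law, even for a smooth positive density on an interval (Theorem~\ref{thm:nolimit}).
\end{enumerate}

Several of the ideas we use come from elsewhere. At a single point $x$, the squared DTM is a trimmed mean, and the dichotomy in item 1 is the theorem of \citet{Stigler}. See \citet{GH} for small resamples in that setting. We write the DTM as an optimal value using the formula of \citet{RU}, and then follow the approach of \citet{Shapiro}. Its consequences for the bootstrap go back to \citet{Dumbgen} and \citet{FS}. In general this approach does not give a functional limit, because partial maximization is not directionally differentiable in the uniform norm \citep{FGP}. What saves it here is that the whole set of maximizers moves continuously with $x$. Item 4 rests on the metric differentiation theorem of \citet{Kirchheim}. It is similar in spirit to the observation of \citet{Beran} that, in regular parametric models, bootstrap failure is confined to small sets of parameters.

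\medskip
\noindent\emph{Notation.} Balls $B(x,r)$ are closed, $Qg=\int g\,dQ$, and $\|h\|_A=\sup_A|h|$. The empirical measure of $X_1,\dots,X_n\sim P$ is $P_n$, and $P_\ell^*$ is the empirical measure of $\ell$ independent draws from $P_n$. Weak convergence is denoted by $\wto$. We write $Y_n^*\bto Y$ if the bounded Lipschitz distance between the conditional law of $Y_n^*$ given the data and the law of $Y$ tends to zero in probability. A limit is \emph{degenerate} if it vanishes almost surely. We fix $\alpha\in(0,1/2)$ and, except in Section~\ref{sec:ext}, $m\in(0,1)$.

\section{Background}

\subsection{Distance to a Measure}

For a Borel probability measure $Q$ on $\R^d$, let $F_{Q,x}(t)=Q(B(x,\sqrt t))$. The squared DTM is
\[
f_Q(x)=\delta^2_{Q,m}(x)=\frac1m\int_0^mF_{Q,x}^{-1}(u)\,du .
\]
We put $f=f_P$, $\hat f=f_{P_n}$ and $\hat f_\ell^*=f_{P_\ell^*}$. (The average over $\lceil mn\rceil$ nearest neighbors differs from $\hat f$ by $O_P(1/n)$ on compact sets.) Define
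\begin{gather*}
q_Q^-(x)=\inf\{t\ge0:F_{Q,x}(t)\ge m\},\qquad q_Q^+(x)=\inf\{t\ge0:F_{Q,x}(t)>m\},\\
g_{x,t}(y)=(t-\|x-y\|^2)_+,\qquad H_Q(x,t)=t-\frac1m\,Qg_{x,t}.
\end{gather*}
The subscript is dropped when $Q=P$, and $I(x)=[q^-(x),q^+(x)]$. Thus $P$ has a gap at $x$ if and only if $q^-(x)<q^+(x)$.

\begin{lemma}[Variational Formula]\label{lem:var}
We have $f_Q(x)=\max_{t\ge0}H_Q(x,t)$, and the set of maximizers is $[q_Q^-(x),q_Q^+(x)]$. Both $(q_Q^-)^{1/2}$ and $(q_Q^+)^{1/2}$ are $1$-Lipschitz.
\end{lemma}

\begin{proof}
By Fubini's theorem, $mH_Q(x,t)=\int_0^t(m-F_{Q,x}(s))\,ds$. The integrand is positive before $q_Q^-(x)$, negative after $q_Q^+(x)$, and zero in between. The maximum is $\int_0^\infty(m-F_{Q,x})_+=\int_0^mF_{Q,x}^{-1}$. The last claim follows from $B(x,r)\subset B(x',r+\|x-x'\|)$.
\end{proof}

By \citet{CCM}, $f_Q(x)$ is also the minimum of $\int\|x-y\|^2d\mu(y)$ over probability measures $\mu\le Q/m$. It is attained by some $\mu$ carried by $B(x,q_Q^-(x)^{1/2})$. In particular $f_Q-\|\cdot\|^2$ is concave. Call $\zeta$ a \emph{supergradient} of $f_Q$ at $x$ if
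\[
f_Q(x')\le f_Q(x)+\langle\zeta,x'-x\rangle+\|x'-x\|^2\qquad\text{for all }x'.
\]
By concavity, the supergradients at $x$ form a compact convex set that is upper semicontinuous in $x$. If $b$ is the mean of the minimizer $\mu$, then $\zeta_Q(x)=2(x-b)$ is a supergradient. The \emph{critical set} $\Cr$ consists of the points where $0$ is a supergradient of $f$. It is closed and contains the minimizers of $f$.

Fix $\rho\ge2$ such that $P(B(0,\rho))>\max(m,1-m/4)$, and let $\mathcal Q$ be the set of all probability measures satisfying this inequality. With probability tending to one, $P_n$ and $P_\ell^*$ belong to $\mathcal Q$ as $n,\ell\to\infty$. We work on that event without further comment. Set
\[
\X=B(0,3\rho),\qquad T=16\rho^2,\qquad K=\X\times[0,T],
\]
and define $M:C(K)\to C(\X)$ by $M(z)(x)=\max_{0\le t\le T}z(x,t)$. Any given compact set lies in $\X$ if $\rho$ is large enough.

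\begin{lemma}[Reduction to a Ball]\label{lem:ball}
Let $Q\in\mathcal Q$. Then $f_Q=M(H_Q)$ on $\X$. If $\|x\|\ge2\rho$, $u=x/\|x\|$ and $\sigma\ge0$, then
\begin{equation}\label{eq:radial}
\langle\zeta_Q(x),u\rangle\ge\|x\|-2\rho,\qquad f_Q(x+\sigma u)-f_Q(x)\ge\sigma(\|x\|-2\rho).
\end{equation}
Hence $\Cr\subset B(0,2\rho)$, and each sublevel set of $f_Q$ deformation retracts onto its intersection with $\X$.
\end{lemma}

\begin{proof}
We have $q_Q^+(x)\le(\|x\|+\rho)^2$, which gives the first claim. The minimizer $\mu$ at $x$ is carried by $B(x,\|x\|+\rho)$ and gives mass at least $3/4$ to $B(0,\rho)$. So
\[
\langle x-b,u\rangle\ge\tfrac34(\|x\|-\rho)-\tfrac14(\|x\|+\rho)=\tfrac12\|x\|-\rho .
\]
The map $r\mapsto f_Q(ru)$ is locally Lipschitz, with derivative $\langle\zeta_Q(ru),u\rangle$ wherever it is differentiable. This proves \eqref{eq:radial}. Taking $\sigma$ small excludes critical points outside $B(0,2\rho)$, and the retraction is radial.
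\end{proof}

\subsection{Persistence Diagrams}

We use sublevel sets and homology over a field. A continuous function on $\X$ has a persistence diagram in each degree, whose points we also call bars. For $a,b\in C(\X)$, let $W(a,b)$ be the supremum over all degrees of the bottleneck distance between their diagrams. This is a pseudometric. We need two facts \citep{CEH,CSGO}. First, $W(a,b)\le\varepsilon$ if the persistence modules of $a$ and $b$ are $\varepsilon$-interleaved in every degree. Second, as a consequence, $W(a,b)\le\|a-b\|_\X$.

Let $D$, $\hat D$ and $\hat D^*$ be the diagrams of $f$, $\hat f$ and $\hat f_n^*$ on all of $\R^d$. By Lemma~\ref{lem:ball},
\[
W_\infty(\hat D,D)=W(\hat f,f),\qquad W_\infty(\hat D^*,\hat D)=W(\hat f_n^*,\hat f).
\]
Confidence sets for $f$ and $D$ become confidence sets for $\delta$ and its diagram on taking square roots.

\section{Limiting Distribution of the Empirical DTM}

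Let $\G$ be the $P$-Brownian bridge, and put
\[
\Z(x,t)=-\frac1m\G(g_{x,t}),\qquad \Z_n=\sqrt n\,(H_{P_n}-H),\qquad \Z_\ell^*=\sqrt\ell\,(H_{P_\ell^*}-H_{P_n}).
\]
On $K$ we have $0\le g_{x,t}\le T$ and $|g_{x,t}-g_{x',t'}|\le|t-t'|+2\sqrt T\|x-x'\|$. The class $\{g_{x,t}:(x,t)\in K\}$ is therefore Donsker for every $P$. By the bootstrap central limit theorem for Donsker classes \citep[Section~3.6]{VW},
\begin{equation}\label{eq:clt}
\Z_n\wto\Z\quad\text{and}\quad\Z_\ell^*\bto\Z\quad\text{in }C(K),\quad\text{for any }\ell=\ell_n\to\infty .
\end{equation}
The following form of the delta method is used throughout.

\begin{lemma}[Lipschitz Approximation]\label{lem:lip}
Let $\Psi_n$ be maps between separable Banach spaces that have a common Lipschitz constant and converge pointwise to $\Psi$. If the sequence $Y_n$ is tight, then $\Psi_n(Y_n)-\Psi(Y_n)\to0$ in probability.
\end{lemma}

\begin{proof}
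The convergence is uniform on compact sets.
\end{proof}

For $z\in C(K)$ and $s>0$, let
\[
M_s(z)=\frac{M(H+sz)-M(H)}{s},\qquad M'(z)(x)=\max_{t\in I(x)}z(x,t).
\]

\begin{lemma}[Directional Derivative]\label{lem:der}
The maps $M_s$ are $1$-Lipschitz, and $\|M_s(z)-M'(z)\|_\X\to0$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, write
\[
M_s(z)(x)=\max_{0\le t\le T}\Big\{z(x,t)-\frac{f(x)-H(x,t)}{s}\Big\}.
\]
This is continuous in $x$, decreases as $s\downarrow0$, and is at least $M'(z)(x)$. A maximizer $t_s$ satisfies $f(x)-H(x,t_s)\le2s\|z\|_K$, so its limit points lie in $I(x)$. Hence $M_s(z)\downarrow M'(z)$ pointwise. Both endpoints of $I(x)$ are continuous by Lemma~\ref{lem:var}, so $M'(z)$ is continuous. Dini's theorem completes the proof.
\end{proof}

\begin{theorem}[Functional Limit]\label{thm:limit}
Let $P$ be any Borel probability measure on $\R^d$, and let $A\subset\R^d$ be compact. Then $\sqrt n(\hat\delta^2-\delta^2)\wto\LL$ in $C(A)$, where
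\[
\LL(x)=\max\big\{\Z(x,q^-(x)),\ \Z(x,q^+(x))\big\}.
\]
The process $\LL$ is Gaussian on $A$ if and only if $P$ has no gap in $A$. At a gap $x$, we have $\E\LL(x)>0$.
\end{theorem}

\begin{proof}
Take $\X\supset A$. Then $\sqrt n(\hat f-f)=M_{1/\sqrt n}(\Z_n)\wto M'(\Z)$, by \eqref{eq:clt} and Lemmas~\ref{lem:lip} and~\ref{lem:der}. Where there is no gap, $M'(\Z)(x)=\Z(x,q^-(x))$, and these variables are jointly Gaussian.

Suppose that $\lambda=q^+(x)-q^-(x)>0$, and let $B=B(x,q^-(x)^{1/2})$. Then $P(B)=m$, and for $t\in I(x)$ we have $g_{x,t}=g_{x,q^-(x)}+(t-q^-(x))1_B$ almost surely. So $\Z(x,\cdot)$ is affine on $I(x)$, and
\begin{equation}\label{eq:gap}
M'(\Z)(x)=\LL(x)=\Z(x,q^-(x))+\lambda V_+,\qquad V=-\frac{\G(1_B)}m\sim N\Big(0,\frac{1-m}{m}\Big).
\end{equation}
This has positive mean. Write $\Z(x,q^-(x))=R+\beta V$ with $R$ independent of $V$. Here $\beta\ge0$, because $g_{x,q^-(x)}$ is nonnegative and vanishes off $B$. If $\LL(x)$ were normal, Cram\'er's decomposition theorem would make $\beta V+\lambda V_+$ normal. But that variable has positive mean and is nonpositive with probability $1/2$.
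\end{proof}

Since $g_{x,t}=\int_0^t1_{B(x,\sqrt s)}\,ds$, the covariance in the Gaussian case agrees with the kernel found by \citet{CFLMRW}. If $A$ contains no atom of mass at least $m$, then $\delta>0$ on $A$, and so $\sqrt n(\hat\delta-\delta)\wto\LL/(2\delta)$.

\begin{corollary}[Gaps Are Exceptional]
For any $P$, there are at most countably many $m$ for which $P$ has a gap somewhere in $\R^d$. If the support of $P$ is connected, there are none.
\end{corollary}

\begin{proof}
For fixed $m$ the set of gaps is open, by Lemma~\ref{lem:var}. If it is nonempty, it contains a point with rational coordinates. For fixed $x$, the function $F_x$ has at most countably many intervals of constancy. This proves the first claim. A gap gives an open annulus of mass zero with positive mass on both sides, which disconnects the support.
\end{proof}

\section{The Bootstrap}

To pass from limit laws to coverage probabilities we must rule out atoms. This needs an argument, since $\|M'(z)\|_A$ need not be convex in $z$. We refer to \citet{Bogachev} for the facts used about Gaussian measures.

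\begin{lemma}[Calibration]\label{lem:cal}
Let $Y$ be a centered Gaussian element of a separable Banach space $E$. Let $\psi:E\to[0,\infty)$ be Lipschitz and positively homogeneous, and suppose that $\{z:\psi(z)=\psi(-z)=0\}$ is a linear subspace. Suppose that $T_n\wto\psi(Y)$ and $T_n^*\bto\psi(Y)$, and let $\hat c_\alpha$ be the conditional $1-\alpha$ quantile of $T_n^*$. If $\psi(Y)$ is not degenerate, then $\P(T_n\le\hat c_\alpha)\to1-\alpha$.
\end{lemma}

\begin{proof}
We may take $E$ to be the support of $Y$. Then the Cameron--Martin space is dense, and proper closed subspaces are null. So $\P(\psi(Y)=\psi(-Y)=0)=0$, and by symmetry $\P(\psi(Y)=0)\le1/2$.

Let $c>0$, let $L$ be a Lipschitz constant of $\psi$, and put $\varepsilon=c/(3L)$. Given $z_0$ with $\psi(z_0)=c$, choose a Cameron--Martin vector $e$ with $\|e-z_0\|<\varepsilon$. If $\psi(z)=c$, $\|z-z_0\|<\varepsilon$ and $s>0$, then
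\[
\psi(z+se)\ge\psi(z+sz)-2Ls\varepsilon>c .
\]
Thus $\{z:\psi(z)=c,\ \|z-z_0\|<\varepsilon\}$ meets each line parallel to $e$ at most once, and is null. Countably many such sets cover $\{\psi=c\}$. Hence the distribution function $F$ of $\psi(Y)$ is continuous on $(0,\infty)$.

For small $\eta>0$, choose $c_\pm>0$ with $F(c_\pm)=1-\alpha\pm\eta$. Then $c_-\le\hat c_\alpha\le c_+$ with probability tending to one. The result follows on letting $\eta\to0$.
\end{proof}

The lemma applies to continuous seminorms. It also applies to $\psi(z)=\|M'(z)\|_A$, for which the subspace consists of the $z$ that vanish on $\{(x,t):x\in A,\ t\in I(x)\}$.

\begin{theorem}[Bootstrap Validity]\label{thm:boot}
Let $P$ be arbitrary and let $A$ be compact.
\begin{enumerate}
\item[(a)] $\sqrt n(\hat f_n^*-\hat f)\bto\LL$ in $C(A)$ if and only if $P$ has no gap in $A$.
\item[(b)] If $\ell\to\infty$ and $\ell/n\to0$, then $\sqrt\ell(\hat f_\ell^*-\hat f)\bto\LL$ in $C(A)$.
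\item[(c)] Take $\ell$ as in (b), or $\ell=n$ if there is no gap in $A$. Let $\hat c_\alpha$ be the conditional $1-\alpha$ quantile of $\sqrt\ell\|\hat f_\ell^*-\hat f\|_A$. Unless $\|\LL\|_A$ is degenerate,
\[
\P\big(\|\hat\delta^2-\delta^2\|_A\le\hat c_\alpha/\sqrt n\big)\to1-\alpha .
\]
\end{enumerate}
\end{theorem}

In the degenerate case the error is $o_P(n^{-1/2})$. Adding any fixed positive number to $\hat c_\alpha$ therefore gives a band that is asymptotically valid without exception.

\begin{proof}
Put $s=\ell^{-1/2}$ and $\kappa=\sqrt{\ell/n}\le1$. By Lemmas~\ref{lem:lip} and~\ref{lem:der},
\begin{equation}\label{eq:bootrep}
\sqrt\ell(\hat f_\ell^*-\hat f)=M_s(\kappa\Z_n+\Z_\ell^*)-M_s(\kappa\Z_n)=M'(\kappa\Z_n+\Z_\ell^*)-M'(\kappa\Z_n)+o_P(1).
\end{equation}
If $\kappa\to0$, the right side is $M'(\Z_\ell^*)+o_P(1)$. The same holds on $A$ if $A$ contains no gap, because $M'$ is then linear there. With \eqref{eq:clt}, this proves (b) and the sufficiency in (a). Lemma~\ref{lem:cal} gives (c).

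Now let $\ell=n$ and let $x\in A$ be a gap. Let $\Lambda(z)$ be the law of $M'(z+\Z')(x)-M'(z)(x)$, where $\Z'$ is an independent copy of $\Z$. By \eqref{eq:clt} and \eqref{eq:bootrep}, the bootstrap law at $x$ is at bounded Lipschitz distance $o_P(1)$ from $\Lambda(\Z_n)$. Since $\Lambda$ is continuous, consistency would force $\Lambda(\Z)$ to equal the law of $\LL(x)$ almost surely. But by \eqref{eq:gap}, the mean of $\Lambda(\Z)$ is
\[
\lambda\,\E\big[(V+V')_+-V_+\,\big|\,V\big]<\lambda\,\E V'_+=\E\LL(x)\qquad\text{whenever }V\ne0 .\qedhere
\]
\end{proof}

\subsection{Confidence Sets for the Diagram}

Stability turns a band for $f$ into a confidence set for $D$, as in \citet{Fasy}. We now show that only the critical set matters, however irregular $f$ may be. We call $f$ \emph{Morse} if it is $C^2$ and its critical points are nondegenerate. The smooth cases below are in line with the differential calculus for barcodes of \citet{LOT}.

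\begin{lemma}[Localized Stability]\label{lem:loc}
For any $P$ and any $h\in C(\X)$,
\[
\limsup_{s\downarrow0}\frac{W(f+sh,f)}s\le\|h\|_\Cr .
\]
If $f$ is Morse, the limit exists and equals $\|h\|_\Cr$. If its critical values are also distinct, then $W(f+sh,f+sh')/s\to\|h-h'\|_\Cr$ for all $h,h'\in C(\X)$.
\end{lemma}

\begin{proof}
All the quantities are $1$-Lipschitz in $h$ and in $h'$, so we may assume these are smooth. Fix $\varepsilon>\|h\|_\Cr$ and let $U=\{x\in\X:|h(x)|<\varepsilon\}$.

Let $x\in B(0,5\rho/2)\setminus U$. Since $0$ is not a supergradient at $x$, separation and upper semicontinuity give a constant vector $v_x$ with $\langle\zeta_P,v_x\rangle\le-1$ near $x$. We take this neighborhood inside the interior of $\X$. On $\{\|x\|>9\rho/4\}$, the field $x\mapsto-x$ satisfies the same inequality, by \eqref{eq:radial}. Combining finitely many of these fields with nonnegative bump functions gives a smooth, compactly supported field $v$ and a smooth $\chi\ge0$ such that
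\[
\langle\zeta_P,v\rangle\le-\chi,\qquad\|v\|\le c\chi,\qquad\chi\ge1\ \text{on }\X\setminus U .
\]
On $\partial\X$, the vector $v(x)$ is a nonnegative multiple of $-x$. So the flow $\phi_\tau$ of $v$ maps $\X$ into itself for $\tau\ge0$. Along each orbit, $f$ decreases at rate at least $\chi$. For small $s$, the function $f+sh$ decreases at rate at least $\chi/2$.

Let $(a,b)$ be the pair $(f,f+sh)$ in either order, and let $x\in\X$. If the orbit of $x$ passes through some $y\in U$ during the time interval $[0,1]$, then
\[
b(\phi_1x)\le b(y)\le a(y)+s\varepsilon\le a(x)+s\varepsilon .
\]
Otherwise $b(\phi_1x)\le b(x)-1/2\le a(x)$, provided $s\|h\|_\X\le1/2$. Thus $\phi_1$ maps $\{a\le t\}$ into $\{b\le t+s\varepsilon\}$ for every $t$. The composite $\phi_1\circ\phi_1$ is homotopic to the identity through the maps $\phi_\tau$, which preserve the sublevel sets of both functions. The persistence modules are therefore $s\varepsilon$-interleaved, and the first claim follows.

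Now let $f$ be Morse, with critical points $c_1,\dots,c_k$. For small $s$, the function $f+sh$ increases radially at $\partial\X$ and is Morse on $\X$. It has $k$ critical points, with values $f(c_j)+sh(c_j)+o(s)$. By Morse theory \citep[Section~3]{Milnor}, the finite endpoints of the bars of either function are its critical values, counted with multiplicity. A matching of cost $O(s)$ sends no bar of $f$ to the diagonal. By counting endpoints, it then uses every bar of $f+sh$. So the $j$th critical value of $f+sh$ lies within $W(f+sh,f)$ of some critical value of $f$, and the nearest one is $f(c_j)$. This gives the lower bound. If the $f(c_j)$ are distinct, a matching of cost $O(s)$ between $f+sh$ and $f+sh'$ must pair their $j$th critical values for each $j$. This gives the last claim.
\end{proof}

To estimate $\Cr$, choose $\varepsilon_n\to0$ with $\sqrt n\,\varepsilon_n\to\infty$, and set
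\[
\Gamma_a(x)=\max_{\|u\|\le1}\big\{a(x+u)-a(x)-\|u\|^2\big\},\qquad\hat\Cr=\{x\in\R^d:\Gamma_{\hat f}(x)\le\varepsilon_n\}.
\]
Take $\ell\to\infty$ with $\ell/n\to0$, and let $\tilde c_\alpha$ be the conditional $1-\alpha$ quantile of $\sqrt\ell\|\hat f_\ell^*-\hat f\|_{\hat\Cr}$.

\begin{theorem}[Inference on the Critical Set]\label{thm:diagram}
For every $P$,
\begin{equation}\label{eq:crit}
\sqrt n\,W_\infty(\hat D,D)\le\sqrt n\,\|\hat f-f\|_\Cr+o_P(1).
\end{equation}
Unless $\|\LL\|_\Cr$ is degenerate,
\[
\liminf_n\P\big(\sqrt n\,W_\infty(\hat D,D)\le\tilde c_\alpha\big)\ge1-\alpha .
\]
If $f$ is Morse, then $\sqrt n\,W_\infty(\hat D,D)\wto\|\LL\|_\Cr$, and in the nondegenerate case this probability tends to $1-\alpha$. If in addition the critical values are distinct and $\Cr$ contains no gap, then $\sqrt n\,W_\infty(\hat D^*,\hat D)\bto\|\LL\|_\Cr$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:lip} to the maps $h\mapsto(W(f+sh,f)/s-\|h\|_\Cr)_+$, with $s=n^{-1/2}$, at $h=\sqrt n(\hat f-f)$. With Lemma~\ref{lem:loc}, this gives \eqref{eq:crit}. In the Morse case the same argument, without the positive part, gives equality.

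By concavity, $\Cr=\{\Gamma_f=0\}$. By \eqref{eq:radial}, $\hat\Cr\subset\X$ once $\varepsilon_n<1$. Theorem~\ref{thm:limit} gives $\|\Gamma_{\hat f}-\Gamma_f\|_\X=O_P(n^{-1/2})$. So, with probability tending to one,
\[
\Cr\subset\hat\Cr\subset\Cr_n:=\{x\in\X:\Gamma_f(x)\le2\varepsilon_n\}.
\]
As $\Gamma_f$ is continuous, $\|h\|_{\Cr_n}\to\|h\|_\Cr$ for each $h\in C(\X)$. Lemma~\ref{lem:lip} and Theorem~\ref{thm:boot}(b) now give $\sqrt\ell\|\hat f_\ell^*-\hat f\|_{\hat\Cr}\bto\|\LL\|_\Cr$. The coverage statements follow from Lemma~\ref{lem:cal}, applied to the right side of \eqref{eq:crit}.

Finally, suppose that the critical values are distinct. The pair $\sqrt n(\hat f_n^*-f,\hat f-f)$ is tight by \eqref{eq:bootrep}. So the last part of Lemma~\ref{lem:loc} gives $\sqrt n\,W(\hat f_n^*,\hat f)=\sqrt n\|\hat f_n^*-\hat f\|_\Cr+o_P(1)$. Apply Theorem~\ref{thm:boot}(a) with $A=\Cr$.
\end{proof}

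\section{The Bottleneck Bootstrap}

The bottleneck bootstrap of \citet{CFLMRW} uses the conditional $1-\alpha$ quantile $\hat t_\alpha$ of $\sqrt n\,W_\infty(\hat D^*,\hat D)$. Theorem~\ref{thm:diagram} justifies it under a Morse condition. However, a DTM need not be differentiable, and its diagram may have infinitely many points. In this section we assume no smoothness.

Let $C_0$ be the space of continuous functions on $\R^d$ that vanish at infinity. Given a probability measure $P_0$ and $\theta\in C_0$, define
\[
dP_\theta=\frac{e^\theta\,dP_0}{\int e^\theta\,dP_0}.
\]
All these measures have the same null sets as $P_0$. Let $\gamma$ be any centered Gaussian measure on $C_0$ with full support.

\begin{theorem}[Validity Almost Everywhere]\label{thm:ae}
Let $P_0$ be any Borel probability measure on $\R^d$. For $\gamma$-almost every $\theta$, the following holds when $P=P_\theta$. There is a continuous seminorm $\cN$, defined on a closed subspace of $C(K)$ that carries $\Z$, such that
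\[
\sqrt n\,W_\infty(\hat D,D)\wto\cN(\Z)\qquad\text{and}\qquad\sqrt n\,W_\infty(\hat D^*,\hat D)\bto\cN(\Z).
\]
Unless this limit is degenerate, $\P(\sqrt n\,W_\infty(\hat D,D)\le\hat t_\alpha)\to1-\alpha$. The limit is not degenerate if $P_0$ gives no mass to points or spheres.
\end{theorem}

We use the following theorem of \citet{Kirchheim}. If $\varphi$ is a locally Lipschitz map from $\R^k$ into a metric space, then for Lebesgue-almost every $a$ there is a seminorm $\cN_a$ such that
\begin{equation}\label{eq:kirch}
\operatorname{dist}\big(\varphi(a+u),\varphi(a+v)\big)=\cN_a(u-v)+o(\|u\|+\|v\|).
\end{equation}
The right side depends on $u$ and $v$, to first order, only through their difference. This is the property that the bootstrap requires. The passage to infinite dimensions follows the usual proof of Rademacher's theorem for Gaussian measures \citep{Phelps}.

\begin{proof}
\emph{Step 1: the good set.} Let $\varrho(\theta,\theta')$ be the bottleneck distance between the diagrams of $f_{P_\theta}$ and $f_{P_{\theta'}}$. On a bounded subset of $C_0$, a single radius $\rho$ serves for all $P_\theta$, and
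\[
\varrho(\theta,\theta')\le\|H_{P_\theta}-H_{P_{\theta'}}\|_K\le c\|\theta-\theta'\|_\infty .
\]
Let $e_1,e_2,\dots$ be an orthonormal basis of the Cameron--Martin space of $\gamma$. Their rational span $\mathcal E$ is dense in $C_0$. Call $\theta$ \emph{good} if, for all $\eta,\eta'\in\mathcal E$, the limits
\[
\lim_{s\downarrow0}\frac{\varrho(\theta+s\eta,\theta+s\eta')}s\qquad\text{and}\qquad\lim_{s\downarrow0}\frac{\varrho(\theta+s(\eta-\eta'),\theta)}s
\]
exist and agree. For each pair $\eta,\eta'$ this is a Borel condition, because $\varrho$ is continuous. Choose $k$ so that $\eta$ and $\eta'$ lie in the span of $e_1,\dots,e_k$. Under $\gamma$ we have $\theta=\sum_{i\le k}\xi_ie_i+\theta'$, where $\xi$ is standard normal in $\R^k$ and independent of $\theta'$. For fixed $\theta'$, the condition holds for almost every $\xi$, by \eqref{eq:kirch}. By Fubini's theorem and the countability of $\mathcal E$, almost every $\theta$ is good.

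\emph{Step 2: the seminorm.} Fix a good $\theta$ and put $P=P_\theta$. For $y\in\R^d$, define $k_y\in C(K)$ by $k_y(x,t)=-(g_{x,t}(y)-Pg_{x,t})/m$. Since $\eta$ and $g_{x,t}$ are bounded,
\[
H_{P_{\theta+s\eta}}=H+sJ\eta+O(s^2)\quad\text{in }C(K),\qquad\text{where }J\eta=\int\eta(y)\,k_y\,dP(y).
\]
Let $E$ be the closure of $J\mathcal E$. It is a linear subspace containing $JC_0$. The maps
\[
\Psi_s(z,z')=\frac1s\,W\big(M(H+sz),M(H+sz')\big)
\]
are $1$-Lipschitz in each argument. Since $\theta$ is good,
\begin{equation}\label{eq:md}
\Psi_s(z,z')\to\cN(z-z'),\qquad\text{where }\cN(z)=\lim_{s\downarrow0}\Psi_s(z,0),
\end{equation}
for $z,z'\in J\mathcal E$. By density, \eqref{eq:md} holds on all of $E$. Rescaling $s$ shows that $\cN$ is positively homogeneous. It is symmetric and subadditive by \eqref{eq:md}, since $W$ is a pseudometric. Also $\cN\le\|\cdot\|_K$.

\emph{Step 3: the limits.} Let $y$ belong to the support of $P$. Choose $\eta\ge0$ with $P\eta=1$, supported in a small ball around $y$. Since $y\mapsto k_y$ is continuous, $J\eta$ is close to $k_y$. Hence $k_y\in E$. It follows that $\Z_n=n^{-1/2}\sum_ik_{X_i}$ and $\Z_n^*$ lie in $E$ almost surely, and so does $\Z$. Lemma~\ref{lem:lip} and \eqref{eq:md}, with $s=n^{-1/2}$, give
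\begin{align*}
\sqrt n\,W_\infty(\hat D,D)&=\Psi_s(\Z_n,0)=\cN(\Z_n)+o_P(1),\\
\sqrt n\,W_\infty(\hat D^*,\hat D)&=\Psi_s(\Z_n+\Z_n^*,\Z_n)=\cN(\Z_n^*)+o_P(1).
\end{align*}
Now use \eqref{eq:clt} and Lemma~\ref{lem:cal}.

\emph{Step 4: nondegeneracy.} The only infinite bar of $a\in C(\X)$ is born at $\min a$, so $W(a,b)\ge|\min a-\min b|$. If $x_0$ minimizes $f$, it follows that $\cN(\Z)\ge-\LL(x_0)$. When points and spheres are null, both $g_{x_0,q^\pm(x_0)}(X)$ are nonconstant, nonincreasing functions of $\|X-x_0\|$. The two centered Gaussian variables $\Z(x_0,q^\pm(x_0))$ then have positive covariance. So their maximum $\LL(x_0)$ is negative with positive probability.
\end{proof}

\begin{remark}
Steps 1--3 use only that $W$ is a pseudometric bounded by the uniform norm. They apply equally to the bottleneck distance in a single homological degree.
\end{remark}

\section{Extensions: All Points and All Values of $m$}\label{sec:ext}

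In practice $m$ is chosen after looking at the data, so a band that holds for all $m$ at once is useful. Define
\[
\Delta(Q,Q')=\sup_{x\in\R^d}\ \sup_{0<m<1}\ \frac m{1+\|x\|}\,\big|\delta^2_{Q,m}(x)-\delta^2_{Q',m}(x)\big|.
\]
Gaps cause no difficulty for this statistic. The reason is the conjugate duality between integrated distribution functions and integrated quantile functions \citep{OR}.

\begin{theorem}[Simultaneous Band]\label{thm:all}
We have $\Delta(P_n,P)=O_P(n^{-1/2})$ if and only if $\E\|X\|^4<\infty$. In that case,
\[
\sqrt n\,\Delta(P_n,P)\wto S:=\sup_{x\in\R^d,\ t\ge0}\frac{|\G(g_{x,t})|}{1+\|x\|},\qquad\sqrt n\,\Delta(P_n^*,P_n)\bto S .
\]
Unless $P$ is a point mass, the resulting bootstrap band has coverage tending to $1-\alpha$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:var} and the identity $Qg_{x,t}=\int_0^1(t-F_{Q,x}^{-1}(u))_+\,du$ give
\[
m\delta^2_{Q,m}(x)=\sup_{t\ge0}\{mt-Qg_{x,t}\},\qquad Qg_{x,t}=\sup_{0<m<1}\{mt-m\delta^2_{Q,m}(x)\}.
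\]
Both transforms are $1$-Lipschitz for the uniform norm, so they are isometries here. Hence
\[
\Delta(Q,Q')=\sup_{k\in\mathcal F}|Qk-Q'k|,\qquad\mathcal F=\Big\{\frac{g_{x,t}-g_{x,t}(0)}{1+\|x\|}:x\in\R^d,\ t\ge0\Big\}.
\]
Each member of $\mathcal F$ is the maximum of a quadratic polynomial and a constant. So $\mathcal F$ is a pointwise measurable VC-subgraph class, and it has envelope $\|y\|^2+2\|y\|$. If $\E\|X\|^4<\infty$, the class is Donsker and the bootstrap central limit theorem applies \citep[Sections~2.5, 2.6 and~3.6]{VW}. If $S$ is degenerate, then $\|X-x\|$ is almost surely constant for every $x$, so $P$ is a point mass. Otherwise Lemma~\ref{lem:cal} applies.

Conversely, take $x=0$ and let $t\to\infty$. This gives $\Delta(P_n,P)\ge|n^{-1}\sum_i\|X_i\|^2-\E\|X\|^2|$, which is infinite if $\E\|X\|^2=\infty$. A centered sample mean is $O_P(n^{-1/2})$ only if the variance is finite.
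\end{proof}

\section{Examples}

We now show that neither conclusion of Theorem~\ref{thm:ae} holds for every distribution. Both examples are on the line and have no gaps. Thus the DTM process is asymptotically Gaussian, and its ordinary bootstrap is consistent.

\subsection{Repeated Features}

Ties are a known source of trouble when bootstrapping extrema \citep{HM}. In a persistence diagram they arise whenever a shape has congruent parts.

\begin{theorem}[Undercoverage]\label{thm:under}
For every $\varepsilon>0$, there are an $m$ and a finitely supported $P$ on $\R$, with no gap, such that
\[
\limsup_n\P\big(\sqrt n\,W_\infty(\hat D,D)\le\hat t_\alpha\big)<\varepsilon .
\]
\end{theorem}

\begin{proof}
Let $\pi=1/(5N+4)$ and $m=3\pi$. Put mass $4\pi$ at each of $0,2,\dots,2N$, and mass $\pi$ at each of $1,3,\dots,2N-1$. No ball has mass $m$.

Let $Q$ be a measure on the same points, with mass greater than $m$ at each even point and mass $\pi_j<m/2$ at $2j-1$. Take $x$ between $2j-1$ and an adjacent even point, at distance $u$ from the latter. Then
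\[
f_Q(x)=u^2\quad(u\le\tfrac12),\qquad f_Q(x)=\frac{\pi_j}m(1-u)^2+\Big(1-\frac{\pi_j}m\Big)u^2\quad(u\ge\tfrac12).
\]
This increases with $u$. So the diagram consists of $(0,\infty)$ and the $N$ points $(0,1-\pi_j/m)$. With probability tending to one, it follows that
\[
m\,W_\infty(\hat D,D)=\max_j|\hat\pi_j-\pi|,\qquad m\,W_\infty(\hat D^*,\hat D)\le\max_j|\hat\pi^*_{(j)}-\hat\pi_{(j)}| .
\]
Here $\hat\pi_j$ and $\hat\pi_j^*$ are the sample and bootstrap frequencies, and parentheses denote sorting. Multiplied by $\sqrt{n/\pi}$, the right sides converge in unconditional distribution to
\[
\tau=\max_j|Y_j|\qquad\text{and}\qquad\tau'=\max_j|(Y+Y')_{(j)}-Y_{(j)}| .
\]
Here $Y_j=\xi_j-\kappa\bar\xi$, where $\xi$ is standard normal in $\R^N$ and $\kappa=1-\sqrt{1-N\pi}$, and $Y'$ is an independent copy of $Y$. For any $c>0$, coverage requires either $\sqrt n\,W_\infty(\hat D,D)\le c\sqrt\pi/m$ or $\hat t_\alpha>c\sqrt\pi/m$. Applying Markov's inequality to the conditional tail probability in the second case, we get
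\begin{equation}\label{eq:cov}
\limsup_n\P\big(\sqrt n\,W_\infty(\hat D,D)\le\hat t_\alpha\big)\le\P(\tau\le c)+\alpha^{-1}\P(\tau'\ge c).
\end{equation}

Now let $N\to\infty$. Let $\Phi$ be the normal distribution function and put $a_j=\Phi^{-1}(j/(N+1))$. We claim that $\max_j|\xi_{(j)}-a_j|=O_P(1)$. Indeed, the $\Phi(\xi_{(j)})$ are jointly distributed as $S_j/S_{N+1}$, where the $S_j$ are partial sums of independent standard exponentials. The strong law of large numbers, applied from each end, gives
\[
\max_{j\le N}\Big|\log\frac{S_j}{S_{N+1}-S_j}-\log\frac j{N+1-j}\Big|=O_P(1).
\]
The claim follows because the derivative of $\log(\Phi/(1-\Phi))$ is bounded away from zero.

Since $\bar\xi=o_P(1)$ and $Y+Y'$ has the law of $\sqrt2\,Y$, we obtain
\[
\tau=a_N+O_P(1),\qquad\tau'=(\sqrt2-1)a_N+O_P(1).
\]
As $a_N\to\infty$, the right side of \eqref{eq:cov} tends to zero for $c=0.7a_N$.
\end{proof}

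In this example $\Cr$ is the support of $P$, and \eqref{eq:crit} is an equality. So the confidence set of Theorem~\ref{thm:diagram} is asymptotically exact.

\subsection{A Smooth Density With No Limit Law}

\begin{theorem}[No Limit]\label{thm:nolimit}
Let $m=1/2$. There is a $C^\infty$ density on $[-1/2,3/2]$, with values in $[1/4,3/4]$, for which $\sqrt n\,W_\infty(\hat D,D)$ does not converge in distribution.
\end{theorem}

\begin{proof}
\emph{Step 1: prescribing the DTM.} Let $w$ be smooth and $1$-periodic, with $|w''|\le1$ and $w(0)=w'(0)=0$. Let $P$ have density $\frac12-\frac14w''(y+\frac12)$ on $[-1/2,3/2]$. Every unit interval in the support has mass $m$. So for $x\in[0,1]$ we have $q^\pm(x)=1/4$, and two integrations by parts give
\[
f(x)=\int_{-1/2}^{1/2}u^2\Big(1-\tfrac12w''\big(x+u+\tfrac12\big)\Big)du=c+w(x),\qquad c=\frac1{12}-\int_0^1w .
\]
The two extreme unit intervals have conditional means $0$ and $1$. Hence $f(x)=c+\operatorname{dist}(x,[0,1])^2$ outside $[0,1]$.

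Consider smooth $h$ that are constant near $0$ and near $1$. For small $s$, the function $f+sh$ is monotone on each side of $[0,1]$, so restricting to $[0,1]$ does not change its diagram. Such $h$ are dense in $C(\X)$. By Lemma~\ref{lem:lip} and Theorem~\ref{thm:limit}, it therefore suffices to show that the law of $\Psi_{1/\sqrt n}(\LL)$ does not converge, where
\[
\Psi_s(h)=\frac{W(w+sh,w)}s,\qquad h\in C[0,1],
\]
and diagrams are now computed on $[0,1]$.

The Gaussian process $\LL(x)=-2\G(g_{x,1/4})$ has full support in $C[0,1]$. To see this, let $\nu$ be a signed measure on $[0,1]$ with $\int\LL\,d\nu=0$ almost surely. Then the convolution $\nu*g_{0,1/4}$ is constant on $[-1/2,3/2]$. It is continuous and vanishes outside this interval, so it is zero. The Fourier transform of $g_{0,1/4}$ has isolated zeros, so $\nu=0$.

\emph{Step 2: the choice of $w$.} For $k\ge0$, let $x_k=1-2^{-k-1}$, and let $y_k$ be the midpoint of $[x_k,x_{k+1}]$. Set $w=0$ on $[0,1/2]$. On $[x_k,x_{k+1}]$, let $w$ be a rescaled copy, of height $\varepsilon_k=2^{-k^2-r}$, of one fixed smooth bump. The bump is flat at both ends, with positive derivative before its midpoint and negative derivative after it. For a large integer $r$, this $w$ is smooth and $|w''|\le1$. Its bars are $(0,\infty)$ and $(0,\varepsilon_k)$ for $k\ge0$.

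Let $\len(h)$ be the length of the longest finite bar of $h$ restricted to $[0,1/2]$, or $0$ if there is none. Define
\[
U(h)=\max\Big\{\sup_{k\ge1}|h(x_k)|,\ \ \sup_{k\ge0}|h(y_k)|,\ \ \big|\min_{[0,1/2]}h\big|,\ \ \tfrac12\len(h)\Big\}.
\]
Both $U$ and $\Psi_s$ are $1$-Lipschitz. We claim that, for every $h$,
\begin{equation}\label{eq:two}
\limsup_{s\downarrow0}\Psi_s(h)\le U(h),\qquad\Psi_{s_k}(h)\to U(h)\quad\text{for }s_k=\sqrt{\varepsilon_k\varepsilon_{k+1}} .
\end{equation}
By density, we may assume that $h$ is smooth, constant near $[x_j,1]$ for some $j\ge1$, and constant near each $x_i$ and $y_i$ with $i<j$. For small $s$, the function $w+sh$ is then monotone on each flank of each bump. Its bars are of three kinds:
\begin{enumerate}
\item[(i)] $j+1$ long bars, with deaths $\infty$ and $\varepsilon_i+sh(y_i)$ for $i<j$, whose births are $s\min_{[0,1/2]}h$ and $sh(x_1),\dots,sh(x_j)$ in some order;
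\item[(ii)] the bars $(sh(1),\varepsilon_i+sh(1))$ for $i\ge j$;
\item[(iii)] the finite bars of $sh$ on $[0,1/2]$.
\end{enumerate}
Match (i) and (ii) with the corresponding bars of $w$, and (iii) with the diagonal. The cost is $sU(h)$, which gives the upper bound.

Now take $s=s_k$, so that $\varepsilon_{k+1}\ll s\ll\varepsilon_k$. The deaths $\varepsilon_0,\dots,\varepsilon_k$ are at distance at least $\varepsilon_k/2$ from each other and from all other deaths of $w$. A matching of cost $O(s)$ must therefore pair these bars, and the infinite one, as above. For $k\ge j$, this accounts for the first three terms of $U(h)$. The longest bar in (iii) goes either to the diagonal or to a bar of length $o(s)$, at cost at least $s\len(h)/2-o(s)$. This proves \eqref{eq:two}.

\emph{Step 3: a cheaper matching at other scales.} Let $h_0$ be a single bump of height $3/2$, supported in $(0,1/2)$. Then $U(h_0)=3/4$, and $w+sh_0$ has the bars of $w$ together with $(0,3s/2)$. For $s=\varepsilon_k$, match this new bar with the bar $(0,s)$ of $w$, and send the bar $(0,s)$ of $w+sh_0$ to the diagonal. This shows that $\Psi_{\varepsilon_k}(h_0)\le1/2$.

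On the ball $O=\{h:\|h-h_0\|_{[0,1]}<1/16\}$ we therefore have $\Psi_{\varepsilon_k}\le9/16$ and $U\ge11/16$. By \eqref{eq:two} and Fatou's lemma,
\[
\limsup_k\E\big[\Psi_{\varepsilon_k}(\LL)\wedge1\big]\le\E[U(\LL)\wedge1]-\tfrac18\P(\LL\in O)<\E[U(\LL)\wedge1]=\lim_k\E\big[\Psi_{s_k}(\LL)\wedge1\big].
\]
Both $\varepsilon_k^{-2}$ and $s_k^{-2}$ are integers, so they define two sequences of sample sizes with no common limit law.
\end{proof}

\section{Discussion}

For fixed $m$, the functional limit of the DTM needs no assumption on $P$. A single geometric condition decides both whether the limit is Gaussian and whether the ordinary bootstrap estimates it. For diagrams, the bottleneck bootstrap is consistent at almost every distribution, but it can fail badly when features are repeated. For such shapes the confidence set of Theorem~\ref{thm:diagram} is the safer choice.

Some questions are not settled here. We have not characterized the distributions at which the bottleneck bootstrap is consistent, and we have an explicit formula for its limit only in the Morse case. Our asymptotics are for fixed $P$ and come with no rate. Finally, Theorem~\ref{thm:all} remains valid when $m$ tends to zero with $n$, but we do not claim that its width is sharp in that regime.

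\end{document}
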